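\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\Gr}{\on{Gr}}
\nc{\GR}{\mathcal Gr}
\nc{\Sym}{\on{Sym}}
\nc{\Res}{\on{Res}}
\nc{\pr}{\on{pr}}
\nc{\spe}{\on{sp}}
\nc{\BA}{\mathbb A}
\nc{\BC}{\mathbb C}
\nc{\BZ}{\mathbb Z}
\nc{\Gm}{\mathbb G_m}
\nc{\CA}{\mathcal A}
\nc{\CH}{\mathcal H}
\nc{\CL}{\mathcal L}
\nc{\CM}{\mathcal M}
\nc{\CO}{\mathcal O}
\nc{\CS}{\mathcal S}
\nc{\CT}{\mathcal T}
\nc{\CX}{\mathcal X}
\nc{\CY}{\mathcal Y}
\nc{\fB}{\mathfrak B}
\nc{\fD}{\mathfrak D}
\nc{\cG}{\check G}
\nc{\cL}{\check L}
\nc{\cM}{\check M}
\nc{\cN}{\check N}
\nc{\cT}{\check T}
\nc{\cU}{\check U}
\nc{\ol}{\overline}
\nc{\wh}{\widehat}
\nc{\ttimes}{\mathbin{\widetilde\times}}

\title{Springer bases and Mirkovi\'c--Vilonen bases for reductive groups}
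\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{The bases}

\subsection{Introduction}

An irreducible representation of $GL_n$ has a basis indexed by components of Springer fibers \cite{BG}, and another one indexed by Mirkovi\'c--Vilonen (MV) cycles \cite{MV}. Braverman, Gaitsgory and Vybornov proved that they are equal \cite[Theorem 1.6]{BGV}. In their proof the Springer fibers appear as fibers of convolution morphisms for a Levi subgroup of $GL_{2n}$. The MV basis exists for every reductive group, and in this paper we extend the comparison beyond $GL_n$ in two ways.

Let $G$ be any reductive group and $M$ a Levi subgroup. All irreducible representations of the dual group embed in the algebra $\BC[\cN]$ of functions on its maximal unipotent subgroup. Each gallery of parabolics with Levi $M$ gives a basis of this algebra, made of cycles in convolution varieties for $M$. Theorem~\ref{main} says that its vectors are the leading terms of the MV basis vectors, and gives a necessary and sufficient condition for the lower terms to vanish. The theorem of \cite{BGV} is a special case.

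For classical groups there is a comparison that has no lower terms and uses ordinary Springer fibers. By Theorem~\ref{classical}, the MV basis of every irreducible representation of $Spin_{2n+1}$, $Spin_{2n}$ or $Sp_{2n}$ is given by components of explicit families of type $A$ Springer fibers. These families are built from the nilpotent cones of the symmetric pairs $(GL_d,O_d)$ and $(GL_d,Sp_d)$, and from the exotic nilpotent cone, respectively. We have no such model for the exceptional groups.

\medskip

The later refinements of \cite{BGV} that we know of, such as \cite{Mu} and \cite{FGMRZ}, remain in type $A$. In other types, Springer theory has been related to the zero weight spaces of small representations \cite{AHR}. Anderson \cite{An} compared MV cycles with convolution fibers for $G$ itself, and the corresponding bases of tensor products are studied in \cite{GS,BGL}. At the other extreme, for galleries of adjacent Borel subgroups, the bijection in Theorem~\ref{main} is Kamnitzer's parametrization of MV cycles by Lusztig data \cite{Kam}, and the statement on leading terms is essentially due to Baumann \cite{Ba}.

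The proofs follow one plan. We construct a smooth map with connected fibers, modelled on the one in \cite[Sect.~2]{BGV}, and we construct it over the Beilinson--Drinfeld deformation. It therefore preserves multiplicities in limits of cycles. By a theorem of Baumann, Kamnitzer and Knutson \cite{BKK}, these multiplicities compute products in $\BC[\cN]$, so it remains to compare generators.

\subsection{Conventions} \label{conventions}

We work over $\BC$, and put $\CO=\BC[[t]]$. Let $G$ be connected reductive, with opposite Borel subgroups $B=TN$ and $B^-$. A check denotes the corresponding subgroup of the dual group $\cG$. All parabolic and Levi subgroups contain $T$. The unipotent radical of a parabolic $R$ is $U_R$, and $\rho_L$ is the half-sum of the positive roots of a Levi $L$. The dual group of $L$ is identified with $\cL\subset\cG$ up to conjugation by $\cT$; Theorem~\ref{one step} will fix the normalization.

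For a linear group $H$, let $\Gr_H$ be its affine Grassmannian. Let $\GR_H$ classify a point $z\in\BA^1$ and an $H$-bundle on $\BA^1$ trivialized away from the zeros of $D=t(t-z)$. Its fiber is $\Gr_H$ over $z=0$, and $\Gr_H\times\Gr_H$ over $z\neq0$, with the first factor placed at $z$. The \emph{limit} of an irreducible family over $\Gm$, inside a given family over $\BA^1$, is the divisor of $z$ on its closure.

The \emph{degree} of a point of $\Gr_L$ is its class in $\pi_1(L)$; on $\GR_L$ we take the total degree. If $R$ has Levi $L$, the map $\GR_R\to\GR_G$ is a bijective monomorphism, and we get a map of sets $r_R:\GR_G\to\GR_L$. We use two standard facts, both seen by considering the zero scheme of a highest weight vector in an associated vector bundle. First, the part of $\GR_R$ of a given degree is a locally closed sub-ind-scheme of $\GR_G$. Second, if a character $\chi$ of $L$ is \emph{$R$-dominant}, i.e., non-negative on the coroots of $U_R$, then $\langle\chi,\deg r_R(x)\rangle$ can only drop under specialization of $x$. We call the second fact \emph{semicontinuity}.

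Our bases are homological, so they are dual to those of \cite{BGV}. Both theorems will identify the $\BZ$-spans of the bases involved. Hence they remain true for cycles with coefficients in any commutative ring, including the torsion coefficients mentioned in \cite[Sect.~1.2]{BGV}.

\subsection{The MV basis}

Put $S^\mu=r_{B^-}^{-1}(t^\mu)\subset\Gr_G$, and write $S^\mu_L$ for its analogue in $\Gr_L$. A \emph{stable MV cycle} of weight $\mu$ is an irreducible component of $\ol{\Gr_N\cap S^\mu}$. It contains $t^\mu$ and has dimension $-\langle\rho_G,\mu\rangle$. For a dominant $\lambda$, let $V^\lambda$ be the irreducible representation of $\cG$ with highest vector $v_\lambda$. It has a basis indexed by the components of the varieties $\ol{\Gr_G^\lambda\cap S^{\lambda+\mu}}$, and an embedding
$$\Psi_\lambda:V^\lambda\to\BC[\cN],\qquad \Psi_\lambda(v)(n)=v_\lambda^*(nv).$$
We need the following results, from \cite[Proposition 3]{An} and \cite[Theorem 1.3 and Sects.~5--7]{BKK}.

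\smallskip
\noindent(MV1) The above components are the $t^\lambda Z$, where $Z$ is a stable MV cycle of weight $\mu$ with $t^\lambda Z\subset\ol{\Gr^\lambda_G}$. There is a basis $\{b_Z\}$ of $\BC[\cN]$, the \emph{MV basis}, such that $\Psi_\lambda[t^\lambda Z]=b_Z$.

\smallskip
\noindent(MV2) If a simple root vector $e$ acts by right translation, then $e\,b_Z$ is a linear combination of the $b_{Z'}$ with $Z'\subset Z$.

\smallskip
\noindent(MV3) If the limit of $Z'\times Z''\times\Gm$ in $\GR_G$ is $\sum m_Z Z$, then $b_{Z'}b_{Z''}=\sum m_Z b_Z$.

\smallskip
Fix a parabolic $P=MU\supset B$, with opposite $P^-$, and put $N_0=N\cap M$. For an $M$-dominant cocharacter $\kappa$, the factorization $\cN=\cN_0\cU$ defines a subspace
$$I^\kappa=\Psi_\kappa(V_M^\kappa)\otimes\BC[\cU]\subset\BC[\cN].$$
It contains $\Psi_\lambda(V^\lambda)$ whenever $\lambda-\kappa$ is orthogonal to the roots of $M$.

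\begin{lem} \label{coinduced}
The space $I^\kappa$ is spanned by MV basis vectors. The closures of the components of $r_P^{-1}(\Gr_M^\kappa)\cap S^{\kappa+\mu}$ are the $t^\kappa Z$, where $Z$ has weight $\mu$ and $b_Z\in I^\kappa$.
\end{lem}

\begin{proof}
Let $\lambda=\kappa+\nu$, with $\nu$ central in $M$ and large on the roots of $U$. The intersection in question is of finite type, so its translate by $t^\nu$ equals $P(\CO)t^\lambda\cap S^{\lambda+\mu}$. The orbit $P(\CO)t^\lambda$ is open in $\Gr_G^\lambda$ and contains $N(\CO)t^\lambda=t^\lambda\Gr_N\cap\ol{\Gr_G^\lambda}$. By (MV1), the components of this translate thus index the MV basis of $V^\lambda$ in weight $\lambda+\mu$. In that weight $V^\lambda$ agrees with the parabolic Verma module, so $\Psi_\lambda(V^\lambda)$ and $I^\kappa$ agree in weight $\mu$.
\end{proof}

\subsection{The convolution basis}

A \emph{gallery} is a sequence $P=P_0,\dots,P_r=P^-$ of parabolics with Levi $M$, together with parabolics $R_i\supset P_{i-1},P_i$, whose Levi subgroups $L_i$ satisfy
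$$P_{i-1}\cap L_i=P\cap L_i,\qquad P_i\cap L_i=P^-\cap L_i\qquad(1\le i\le r).$$
Write these two groups as $MN_i$ and $MN_i^-$. Each root of $U$ changes sign exactly once, so the roots of $N_1,\dots,N_r$ partition those of $U$. The roots of $U_{R_i}$ are those of $N_j^-$ for $1\le j<i$ and of $N_j$ for $j>i$. The factorization $\cN=\cN_0\cN_1\cdots\cN_r$ gives
\begin{equation} \label{PBW}
\BC[\cN]=\BC[\cN_0]\otimes\BC[\cN_1]\otimes\dots\otimes\BC[\cN_r].
\end{equation}

For a space $Y$ over $\Gr_M$, let $Y(\mu)$ be the preimage of $S_M^\mu$. Let $H(Y)$ be the vector space with basis the irreducible components of all the $Y(\mu)$. Put
$$Z_0=\Gr_{N_0},\qquad Z_i=\Gr_{N_i}\times_{\Gr_{L_i}}\Gr_{MN_i^-}\quad(i\ge1),$$
with their reduced structures. The first lies in $\Gr_M$. The others map to $\Gr_M$ through the second factor, $M(\CO)$-equivariantly. We view $\BC[\cN_i]$, $i\ge1$, as the left $\cN_0$-invariant functions on $\cN\cap\cL_i$. Then the MV basis for $M$, and Lemma~\ref{coinduced} for $L_i$ with $\kappa=0$, give $H(Z_i)=\BC[\cN_i]$ for all $i$.

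Consider the convolution variety
$$Y=Z_0\ttimes Z_1\ttimes\cdots\ttimes Z_r.$$
A point of $Y$ determines a chain $m_0,\dots,m_r\in\Gr_M$, and we map $Y$ to $\Gr_M$ by $m_r$. The \emph{type} of the point is $\theta=(\theta_1,\dots,\theta_r)$, where $\theta_i=\deg m_i-\deg m_{i-1}$. It is locally constant, and $-\theta_i$ is a sum of coroots of $N_i$. The variety $Y(\mu)$ is stratified by the twisted products of the $Z_i(\mu_i)$ with $\sum\mu_i=\mu$. A stratum of type $\theta$ has pure dimension
\begin{equation} \label{dimension}
-\langle\rho_M,\mu\rangle-\sum_i\langle\rho_{L_i}-\rho_M,\theta_i\rangle.
\end{equation}
So the components of $Y(\mu)$ are the closures of twisted products of components.

Next put $\CH_i=\GR_{MN_i}\times_{\GR_{L_i}}\GR_{MN_i^-}$ and
$$\CY=\GR_{N_0}\times_{\GR_M}\CH_1\times_{\GR_M}\cdots\times_{\GR_M}\CH_r.$$
The reduced fibers of $\CY$ are $Y\times Y$ for $z\ne0$, and $Y$ for $z=0$. Let $\CY(\mu)$ be the locus where $m_r$ lies in the degree $\mu$ part of $\GR_{B^-\cap M}$. For components $C'\subset Y(\mu')$ and $C''\subset Y(\mu'')$, let $C'\cdot C''$ be the limit of $C'\times C''\times\Gm$ in $\CY(\mu'+\mu'')$. It lies in $H(Y)$, because \eqref{dimension} is additive. Embedding $Z_i$ in $Y$ by making the other modifications trivial, we get
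$$\spe:H(Z_0)\otimes\dots\otimes H(Z_r)\to H(Y),\qquad C_0\otimes\dots\otimes C_r\mapsto(\cdots(C_0\cdot C_1)\cdots)\cdot C_r.$$

This map is invertible over $\BZ$. Indeed, let $C'$ be a component of $(Z_0\ttimes\cdots\ttimes Z_{k-1})(\mu')$, and $C''$ one of $Z_k(\mu'')$. Over $C'\times\BA^1$ the bundle $m_{k-1}$ reduces to $B^-\cap M$, and the connected group $(B^-\cap M)(\CO)$ preserves $C''$. Hence, over $C'\times\BA^1$, the closure of $C'\times C''\times\Gm$ is a fiber bundle with fiber $C''$. So $C'\cdot C''$ is $\ol{C'\ttimes C''}$ plus components on which generically $m_{k-1}\in S_M^\nu$ with $\nu>\mu'$. Thus $\spe$ is a composition of unitriangular maps.

The vectors $c_C=\spe^{-1}(C)$ form the \emph{convolution basis} of \eqref{PBW}.

\subsection{Relation with perverse sheaves} \label{Satake}

This basis is the one that the geometric Satake equivalence for $M$ attaches to convolution. To see it, let $Z_i^\vartheta$ be the part of $Z_i$ of degree $\vartheta$, for $i\ge1$. Then $\dim Z_i^\vartheta(\mu)=e-\langle\rho_M,\mu\rangle$ with $e$ constant. Let $K$ be the direct image on $\Gr_M$ of the dualizing complex of $Z_i^\vartheta$, shifted by $[-2e]$. The $\mu$-th weight functor takes $K$ to the Borel--Moore homology of $Z_i^\vartheta(\mu)$, with the top group in degree $0$. So $K$ lies in perverse degrees $\ge0$, and ${}^pH^0(K)$ has fiber $H(Z_i^\vartheta)$.

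The open embedding in the proof of Lemma~\ref{coinduced} identifies ${}^pH^0(K)$, up to translation, with a graded piece of the constant term of an IC sheaf on $\Gr_{L_i}$. Constant term corresponds to restriction to $\cM$ \cite[Sect.~15]{BR}, so the resulting action of $\cM$ on $\BC[\cN_i]$ is by conjugation; compare \cite[Theorem 5.9]{BFGM}.

The same construction for $\Gr_M^\kappa\ttimes Z_1\ttimes\cdots\ttimes Z_r$ gives the convolution of $\on{IC}^\kappa$ with these sheaves. The tensor structure of the fiber functor \cite[Sect.~6]{MV} restricts classes from the family over $\BA^1$ to its fibers, and restriction takes a cycle to its intersection with the fiber. So this tensor structure is $\spe$, up to translation by $t^{-\kappa}$; this is the argument of \cite[Sect.~5]{BGL}. In particular, the $c_C$ that are $\cM$-highest vectors of weight $\nu$ in $V_M^\kappa\otimes\BC[\cN_1]\otimes\dots\otimes\BC[\cN_r]$ are the classes of the components of $Y(\nu)$'s analogue for $\Gr_M^\kappa$ that lie in the convolution fiber over $t^\nu$.

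\subsection{}

For two types with the same sum, write $\theta'\le\theta$ if
$$\langle\chi,\theta'_1+\dots+\theta'_k\rangle\le\langle\chi,\theta_1+\dots+\theta_k\rangle$$
for all $k$ and all $P_k$-dominant characters $\chi$ of $M$. This is a partial order, compatible with addition. Let $\Lambda_i\subset\pi_1(M)\otimes\mathbb Q$ be the span of the coroots of $L_i$.

\begin{thm} \label{main}
For every $G$, $M$ and gallery, there is a natural bijection $C\mapsto\wh C$ from the components of $Y(\mu)$ to the stable MV cycles of weight $\mu$, with the following properties.

\smallskip\noindent{\em(a)} The difference $b_{\wh C}-c_C$ is an integer combination of the $c_{C'}$ with $\theta(C')<\theta(C)$.

\smallskip\noindent{\em(b)} Let $k\le r$. The $b_{\wh C}$ such that $\theta_i(C)=0$ for all $i>k$ form a basis of $\BC[\cN_0]\otimes\dots\otimes\BC[\cN_k]$. One has $b_{\wh C}=c_C$ for all such $C$ if and only if the sum $\Lambda_1+\dots+\Lambda_k$ is direct.
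\end{thm}

\subsection{Examples}

The condition in (b) is automatic for $r=1$. So, for all $G$, $M$ and $\lambda$, the MV basis of $V^\lambda$ is part of the convolution basis of $V_M^\lambda\otimes\BC[\cU]$.

Next let $G=GL(E\oplus V)$, with $V=V_1\oplus\dots\oplus V_k$ and $M=GL(E)\times\prod GL(V_i)$. Move the block $E$ past $V_1,\dots,V_k$ in turn, so that $N_i=\on{Hom}(E,V_i)$, and finish with $L_{k+1}=GL(E)\times GL(V)$. The lines $\Lambda_1,\dots,\Lambda_k$ are independent. Hence the MV basis of
$$\Sym(\check E\otimes\check V^*)=\Sym(\check E\otimes\check V_1^*)\otimes\dots\otimes\Sym(\check E\otimes\check V_k^*)$$
equals the convolution basis, for every decomposition of $V$.

Suppose that the $V_i$ are lines. The part of $Z_i$ of degree $d$ then fibers over the Schubert cell $\Gr_{GL(E)}^{(d,0,\dots,0)}$, with fiber $(\CO/t^d)^\times$. So the convolution basis is the basis of \cite{GS,BGL} in $\bigotimes_i\Sym^{d_i}\check E$. Its $GL(\check E)$-highest vectors of weight $\lambda$ form the Springer basis, by \cite[Sect.~1.4]{BGV}. They also form the MV basis of the irreducible $GL(\check V)$-module that they span, by compatibility of MV bases with Levi subgroups \cite[Remark 3.5]{BGL}. This recovers the theorem of \cite{BGV}.

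\subsection{The Springer basis for classical groups} \label{Springer}

Let $G$ be $Sp_{2n}$, $SO_{2n}$ or $SO_{2n+1}$, acting on $E\oplus E_0\oplus E^*$, where $E=\BC^n$ and $\dim E_0\le1$. Let $P$ and $P^-$ be the stabilizers of $E^*$ and $E$, so that $M=GL(E)$. Let $B^-\cap M$ be the stabilizer of the flag $E^i=\langle e_1,\dots,e_i\rangle$.

A \emph{form} on a finite-dimensional $\BC[t]$-module is a non-degenerate $\BC$-bilinear form $\omega$ together with a linear form $v$, such that
\begin{equation} \label{form}
\omega(p,tq)-\omega(tp,q)=v(p)v(q).
\end{equation}
We require $\omega$ to be symmetric for $G=Sp_{2n}$ and alternating otherwise, and we require $v=0$ unless $G=SO_{2n+1}$.

For fixed $\omega$ and nilpotent $t$, the solutions of \eqref{form} in the first two cases make up the nilpotent cones of $(GL_d,O_d)$ and $(GL_d,Sp_d)$. In the third case $t$ is determined by $v$ and by its self-adjoint part, which has the same characteristic polynomial. So we obtain Kato's exotic nilpotent cone \cite{Kat}.

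Let $\kappa$ be a partition with at most $n$ parts, viewed as a dominant cocharacter of $M$, and let $\mu\in\BZ_{\ge0}^n$. Let $\CS^\kappa(\mu)$ be the stack classifying:
\begin{itemize}
\item a finite-dimensional $\BC[t]$-module $\CT$ on which $t$ is nilpotent;
\item a submodule $\CT_0$ with a form, such that $t$ has Jordan type $\kappa$ on $\CT/\CT_0$;
\item a flag of submodules $0=\CT^0\subset\dots\subset\CT^n=\CT$, with $\CT^i/\CT^{i-1}$ cyclic of dimension $\mu_i$.
\end{itemize}
The flag runs over an open subset of a Springer fiber. Let $H^\kappa$ be the vector space with basis the irreducible components of all the $\CS^\kappa(\mu)$. We call this the \emph{Springer basis}. The components with $\CT_0=0$ correspond to those of \cite{BG}, and we identify their span with $V_M^\kappa$ as in \emph{loc.~cit.}

The stack $\CS^\kappa(\mu)$ deforms over $\BA^1$: we allow $\CT$ to be supported on $\{z,0\}$, and ask that $t-z$ be nilpotent of type $\kappa$ on $\CT/\CT_0$. Given components $C'\subset\CS^\kappa(\mu')$ and $C''\subset\CS^0(\mu'')$, consider the locus where $z\ne0$, the primary part of $\CT$ at $z$ lies in $C'$ (with $t-z$ in place of $t$), and the primary part at $0$ lies in $C''$. We will see that it is irreducible. Let $C'\cdot C''$ be its limit.

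\begin{thm} \label{classical}
This product makes $H^0$ a commutative algebra, generated by the components with $\dim\CT\le2$, and gives isomorphisms $V_M^\kappa\otimes H^0\simeq H^\kappa$. There is an isomorphism of algebras $H^0\simeq\BC[\cU]$ such that, for every $\kappa$, the resulting isomorphism $H^\kappa\simeq I^\kappa$ takes the Springer basis to the MV basis.
\end{thm}

Every irreducible representation of the simply connected cover of $\cG$ lies in some $I^\kappa$. So its MV basis is part of a Springer basis.

\section{The comparison map}

\subsection{}

Fix a gallery, and put
$$\CX=\GR_N\times_{\GR_G}\GR_{P_1}\times_{\GR_G}\cdots\times_{\GR_G}\GR_{P_r}.$$
The reductions to $P_{i-1}$ and $P_i$ induce the same reduction to $R_i$, because $\GR_{R_i}\to\GR_G$ is a monomorphism. So the projections $R_i\to L_i$ define a map $\phi:\CX\to\CY$. The part $\CX^\theta$ of total type $\theta$ is locally closed in $\GR_G$. Over $z=0$ these parts partition $\Gr_N$, and $\phi^{-1}(Y(\mu))=\Gr_N\cap S^\mu$ as sets.

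\begin{prop} \label{smooth}
The map $\phi$ is schematic and smooth, with non-empty connected fibers.
\end{prop}

\begin{proof}
Put $R_0=P_0$, $R_{r+1}=P_r$ and $K_i=U_{R_i}\cap U_{R_{i+1}}$. Then $P_i/K_i=MN_i^-\times_M MN_{i+1}$ for $0<i<r$, while $P_0/K_0=MN_1$ and $P_r/K_r=MN_r^-$. Consider the smooth map of stacks
$$\fB=\Big[\prod_{i=1}^rR_i\Big/\prod_{i=0}^rP_i\Big]\longrightarrow\fD=\Big[\prod_{i=1}^rL_i\Big/\prod_{i=0}^r(P_i/K_i)\Big],$$
where the groups act by $g_i\mapsto p_{i-1}g_ip_i^{-1}$. The orbit of the identity defines an open substack $\fD^\circ\subset\fD$.

We claim that the map is an isomorphism over $\fD^\circ$. Its fiber over the identity is $[\prod_{i=1}^r U_{R_i}/K]$, where $K=\prod K_i$. The stabilizer of $1$ in $K$ lies in $U_P\cap U_{P^-}$, so it is trivial. Both $K$ and $\prod U_{R_i}$ have dimension $(r-1)\dim U$. Orbits of unipotent groups on affine varieties are closed, so the action is simply transitive, as claimed.

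Let $A$ be a $\BC$-algebra and $z\in A$. An $A$-point of $\CH_1\times_{\GR_M}\cdots\times_{\GR_M}\CH_r$ over $z$ is a map $\BA^1_A\to\fD$, identified with the identity point away from $D$. Points of $\GR_{P_0}\times_{\GR_G}\cdots\times_{\GR_G}\GR_{P_r}$ are described in the same way by $\fB$. Moreover, $\GR_N=\GR_{N_0}\times_{\GR_M}\GR_P$. By the claim, lifting a point of $\CY$ to $\CX$ therefore amounts to lifting a map $\BA^1_A\to\fD$ to $\fB$. Since $\BA^1_A$ is affine and $\fB\to\fD$ is smooth, $\phi$ is formally smooth.

For $A=\BC$, all torsors on $\BA^1$ under our groups are trivial. So the map to $\fD$ comes from a point $(l_i)\in\prod L_i(\BC[t])$, and its lifts are represented by the $(l_iv_i)$ with $v_i\in U_{R_i}(\BC[t])$. Any two lifts are joined by a family over $\BA^1$. Thus the fibers are non-empty and connected.

It remains to show that $S\times_\CY\CX$ is a scheme of finite type, for a connected scheme $S$ of finite type. It is locally closed in $S\times\GR_G$, so it suffices to bound poles. Choose a representation $W$ of $G$ and a vector $w$ whose line has stabilizer $P^-$. A $P$-bundle on $\BA^1_A$ is induced from $M$. So a point of $\CX$ has the form $u\cdot m_0$, with $u\in U(A[t][1/D])$.

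The reduction to $P^-$ gives a line subbundle of the associated bundle $u\,W_{m_0}$, spanned by $w$ away from $D$. This line bundle is determined by $m_r$, so it contains $D^aw$ for some $a$ depending only on $S$. Hence $u^{-1}w\in D^{-a}W_{m_0}$ has bounded poles. Since $u\mapsto u^{-1}w$ is a closed embedding $U\to W$, the poles of $u$ are bounded too.
\end{proof}

For a component $C$ of $Y(\mu)$, let $\wh C$ be the closure of $\phi^{-1}(C)$ in $\Gr_G$.

\begin{prop} \label{bijection}
The map $C\mapsto\wh C$ is a bijection onto the set of stable MV cycles of weight $\mu$.
\end{prop}

\begin{proof}
By Proposition~\ref{smooth} the sets $\phi^{-1}(C)$ are irreducible, and they cover $\Gr_N\cap S^\mu$. By \eqref{PBW} their number is the dimension of the weight $\mu$ part of $\BC[\cN]$. This is also the number of components of $\Gr_N\cap S^\mu$. So each of them is dense in a different component.
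\end{proof}

Define $\Phi:H(Y)\to\BC[\cN]$ by $\Phi(C)=b_{\wh C}$. Let $F_{<\theta}$ be the $\BZ$-span of the $b_{\wh C}$ with $\theta(C)<\theta$.

\begin{prop} \label{product}
If $\theta=\theta(C')+\theta(C'')$, then $\Phi(C')\Phi(C'')-\Phi(C'\cdot C'')\in F_{<\theta}$.
\end{prop}

\begin{proof}
Let $\mu$ be the sum of the two weights. Let $\Gamma$ be the closure of $C'\times C''\times\Gm$ in $\CY(\mu)$, and $\wh\Gamma$ that of $\wh C'\times\wh C''\times\Gm$ in $\GR_G$. By Proposition~\ref{smooth}, $\phi^{-1}(\Gamma)$ is integral. It is locally closed in $\GR_G$ and dense in $\wh\Gamma$. Hence it is the open subscheme of $\wh\Gamma$ cut out by $\CX^\theta\cap\phi^{-1}(\CY(\mu))$.

If $C$ has type $\theta$, the generic point of $\wh C$ lies in $\CX^\theta\cap\phi^{-1}(\CY(\mu))$. Smooth pull-back preserves multiplicities, so $\wh C$ has the same multiplicity in the divisor of $z$ on $\wh\Gamma$ as $C$ has in $C'\cdot C''$. By semicontinuity, all other components of that divisor have type $<\theta$. Now apply (MV3).
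\end{proof}

\begin{lem} \label{order}
Let $\theta'\le\theta$ be types of points of $Y$. If $\theta_i=0$ for all $i\le k$, or for all $i>k$, then the same holds for $\theta'$.
\end{lem}

\begin{proof}
Take $\chi$ positive on the coroots of $U_{P_k}$. Then $\langle\chi,\theta'_i\rangle$ is $\ge0$ for $i\le k$ and $\le0$ for $i>k$, and it vanishes only if $\theta'_i=0$. In the first case the sum of these numbers over $i\le k$ is $\le0$. In the second case their sum over $i>k$ is $\ge0$.
\end{proof}

\subsection{}

We still have to compute $\Phi$ on each factor $H(Z_i)$. Let $R$ be any parabolic, with Levi $L$ and opposite $R^-$. Write $\cN=\cN_<\,(\cN\cap\cL)\,\cN_>$, where $\cN_<=\cN\cap\cU_{R^-}$ and $\cN_>=\cN\cap\cU_R$. Let $\pr_R$ be the projection to the middle factor. For a component $C$ of $\Gr_{N\cap L}\cap S_L^\mu$, let $b_C$ be its MV basis vector for $L$, and put
$$C^R=\ol{\{x\in\Gr_N\cap S^\mu\mid r_R(x)\in C\}}.$$
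We postpone the proof of the next statement to Sect.~\ref{coordinates}.

\begin{thm} \label{one step}
Each $C^R$ is a stable MV cycle. The dual group of $L$ can be identified with $\cL$, by a map that is the identity on $\cT$, so that $b_{C^R}=\pr_R^*(b_C)$ for all $C$.
\end{thm}

This is the normalization announced in Sect.~\ref{conventions}. If $-\mu$ is a simple coroot of $G$ that belongs to $L$, then $C^R=\ol C$ is a projective line. So the normalization is the usual one for standard Levi subgroups, and it is compatible with the inclusions $M\subset L_i$.

\subsection{}

Let us deduce Theorem~\ref{main}. Put $R_0=P$. If $C$ is a component of $Z_i(\mu)\subset Y(\mu)$, then $\wh C\subset C^{R_i}$. Both are stable MV cycles of weight $\mu$, so they are equal. The group $\cN_0$ normalizes $\cN_1\cdots\cN_{i-1}$, so $\pr_{R_i}(n_0n_1\cdots n_r)=n_0n_i$ for $i\ge1$, while $\pr_{R_0}$ gives $n_0$. Theorem~\ref{one step} thus says that $\Phi$ restricts on $H(Z_i)=\BC[\cN_i]$ to the inclusion of the $i$-th factor of \eqref{PBW}.

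Let $f=C_0\otimes\dots\otimes C_r$ have type $\theta$. Repeated use of Proposition~\ref{product} gives
$$f=\Phi(C_0)\cdots\Phi(C_r)\equiv\Phi(\spe f)\pmod{F_{<\theta}}.$$
The map $\spe$ preserves types and is invertible over $\BZ$. Hence $c_C-b_{\wh C}\in F_{<\theta(C)}$. Inverting this unitriangular system proves (a).

The first assertion of (b) follows from (a) and Lemma~\ref{order}. If $\Lambda_1+\dots+\Lambda_k$ is direct, a type supported on $\{1,\dots,k\}$ is determined by its sum, so no lower terms can occur. The converse is proved in Sect.~\ref{sharp}.

\section{Proof of Theorem~\ref{one step} and root coordinates} \label{coordinates}

\subsection{}

Join $B$ to $(B\cap L)U_R$, and $(B^-\cap L)U_R$ to $B^-$, by minimal sequences of adjacent Borel subgroups. This gives a gallery for $M=T$ that has $R$ as one of its steps, say the $i$-th.

Suppose that $x\in\Gr_N\cap S^\mu$ and $r_R(x)\in C$. The type of $x$ satisfies $\sum_{j<i}\theta_j=0=\sum_{j>i}\theta_j$. Each $-\theta_j$ is a sum of positive coroots, so $\theta_j=0$ for $j\ne i$. Hence $C^R=\wh C$ for this gallery, and $C^R$ is a stable MV cycle.

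By Lemma~\ref{order}, a type supported at $i$ is minimal. So Propositions~\ref{bijection} and~\ref{product}, with (MV3) for $L$, show that
$$\iota_R:\BC[\cN\cap\cL]\to\BC[\cN],\qquad b_C\mapsto b_{C^R},$$
is an injective, weight-preserving homomorphism of algebras. Here we use an arbitrary identification of the dual of $L$ with $\cL$ that is the identity on $\cT$.

\subsection{}

We find the image of $\iota_R$ by a half-space argument in the spirit of \cite{Ba}. Let $\gamma$ be the sum of the roots of $U_R$. By semicontinuity, $\langle\gamma,\nu\rangle\le0$ whenever $t^\nu\in C^R$. By (MV2), every non-zero weight vector obtained from $b_{C^R}$ by right derivatives has such a weight $\nu$. But $\langle\gamma,\mu\rangle=0$, and $\gamma$ is positive on the roots of $\cN_>$. So $b_{C^R}$ is right invariant under $\cN_>$.

The weights of the root coordinates on $\cN_<$ pair positively with $\gamma$, and those on $\cN\cap\cL$ pair to zero. Hence $b_{C^R}$ does not involve the coordinates on $\cN_<$ either. Comparing dimensions of weight spaces, we get
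$$\iota_R=\pr_R^*\circ\sigma^*$$
for a $\cT$-equivariant automorphism $\sigma$ of the variety $\cN\cap\cL$.

It remains to see that $\sigma$ is conjugation by an element of $\cT$. Order the positive roots $\beta$ of $\cL$ by a reduced word for the longest element, and write points of $\cN\cap\cL$ as $\prod x_\beta(a_\beta)$. Each coordinate $a_\beta$ is the projection $\pr_{R'}$ for a parabolic $R'\subset L$ whose Levi has semisimple rank one.

Since $r_{R'U_R}=r_{R'}\circ r_R$, we have $(C^{R'})^R\subset C^{R'U_R}$, and so $\iota_R\circ\iota_{R'}=\iota_{R'U_R}$. Apply the formula just proved to $R'$ and to $R'U_R$. In rank one an equivariant automorphism is a scaling, so we obtain $\sigma^*a_\beta=s_\beta a_\beta$ with $s_\beta\in\BC^\times$. The scalar $s_\beta$ can be read off on the root subgroup, so it does not depend on the reduced word.

The reverse of our order also comes from a reduced word. Therefore
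$$\sigma\big(x_\beta(a)x_{\beta'}(a')\big)=x_\beta(s_\beta a)\,x_{\beta'}(s_{\beta'}a')$$
for all $\beta\ne\beta'$, in either order. Taking the coefficient of $aa'$ in both orders and subtracting shows that $e_\beta\mapsto s_\beta e_\beta$ is a Lie algebra automorphism. Hence $s_\beta=\beta(s)$ for some $s\in\cT$, and $\sigma$ is conjugation by $s$. Changing the identification by $s$ proves Theorem~\ref{one step}. \qed

\subsection{} \label{sharp}

We finish the proof of Theorem~\ref{main}(b). Grade \eqref{PBW} by the pairs (weight, type). Each $c_C$ is homogeneous. Assume that all MV basis vectors in $\BC[\cN_0]\otimes\dots\otimes\BC[\cN_k]$ are homogeneous.

Choose a reduced word $s_{i_1}s_{i_2}\cdots$ for the longest element whose sequence of roots $\beta_1,\beta_2,\dots$ runs through $\cN_0$, then $\cN_1$, and so on. Let $a_l$ be the corresponding coordinates, and let $\beta_q$ be the last root of $\cN_0\cdots\cN_k$. Write $\ell$ for the semisimple rank of $M$. The degrees of $a_1,\dots,a_q$ span a space of dimension $\ell+\sum_{i\le k}\dim\Lambda_i$. The number of distinct letters among $i_1,\dots,i_q$ is the dimension of the span of $\beta_1,\dots,\beta_q$, which is $\ell+\dim\sum_{i\le k}\Lambda_i$. So it suffices to prove the following: if $l\le q$ and the letter $i=i_l$ has occurred earlier, then $\deg a_l$ lies in the span of $\deg a_1,\dots,\deg a_{l-1}$.

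Take a dominant $\lambda$ fixed by all $s_j$, $j\ne i$, with $s_i\lambda=\lambda-p\alpha_i$ and $p>0$. Put $g_j=x_{\alpha_{i_j}}(a_j)\dot s_{i_j}$. After rescaling the coordinates,
$$f_j=v_\lambda^*(g_1\cdots g_jv_\lambda)$$
is the image under $\Psi_\lambda$ of an extremal vector. It is therefore a non-zero multiple of an MV basis vector, and so $f_l$ is homogeneous. The coefficient of $a_l^p$ in $f_l$ is a non-zero multiple of $f_{l-1}$. It is thus enough to show that $f_l$ remains non-zero at $a_l=0$.

Let $l'<l$ be the previous occurrence of $i$. At $a_{l'}=a_l=0$ we have
$$f_l=v_\lambda^*(g_1\cdots g_{l'-1}\,\dot s_i\,g\,\dot s_iv_\lambda),\qquad g=g_{l'+1}\cdots g_{l-1}.$$
The element $g$ lies in the Levi subgroup with simple roots $\alpha_j$, $j\ne i$, for which $\dot s_iv_\lambda$ is a highest vector. So the coefficient $h$ of $\dot s_iv_\lambda$ in $g\dot s_iv_\lambda$ is a non-zero polynomial in $a_{l'+1},\dots,a_{l-1}$, for the same reason as $f_j\ne0$. The other weight components of $g\dot s_iv_\lambda$ have different $\cT$-weights in these variables. Hence the term $\pm h f_{l'-1}$ cannot cancel. \qed

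\section{Proof of Theorem~\ref{classical} and modules with forms}

\subsection{}

We return to the notation of Sect.~\ref{Springer}. Let $A$ be a $\BC$-algebra and $z\in A$, and put $\CA=A[t]$ and $\CA'=\CA[1/D]$. An $A$-point of $\GR_M$ is an $\CA$-lattice in $E\otimes\CA'$. The next statement is a version of the realization of rational matrix functions in linear systems theory; compare the description of symplectic Zastava spaces in \cite{FR}.

\begin{prop} \label{realization}
The ind-scheme $\GR_P\times_{\GR_G}\GR_{P^-}$ classifies pairs of lattices $\CM_0\supset\CM_1$ together with a form on $\CM_0/\CM_1$. Its two maps to $\GR_M$ are given by $\CM_0$ and $\CM_1$.
\end{prop}

\begin{proof}
A point of $\GR_P$ over $\CM_0$ is a lattice
$$\CL=u\big(\CM_0\oplus(E_0\otimes\CA)\oplus\CM_0^\vee\big),\qquad u\in U(\CA').$$
For $p\in E\otimes\CA'$ write $u^{-1}p=p+a(p)e_0+b(p,\cdot)$. Here $e_0$ is a unit vector of $E_0$, and $a=0$ if $E_0=0$. The pair $(a,b)$ determines $u$. The only condition on it is that $b$ be symmetric in the symplectic case, and that
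$$b(p,q)+b(q,p)+a(p)a(q)=0$$
in the orthogonal cases. The pairs that give the same $\CL$ are the $(a+a_0,\,b+b_0-a\otimes a_0)$, where $(a_0,b_0)$ satisfies the same condition and is $\CA$-valued on $\CM_0$.

For $f\in\CA'$ let $f_+$ be its polynomial part, and $\Res f$ the coefficient of $t^{-1}$ in its expansion at infinity. For $p,q\in\CM_0$ put
$$v(p)=\Res a(p),\qquad \omega(p,q)=\Res\big(b(p,q)+a(p)\,a(q)_+\big).$$
These depend only on $\CL$, and vanish on $D^m\CM_0$ for large $m$. The identity $(tf)_+=tf_++\Res f$ gives \eqref{form}. The identity $\Res(fg)=\Res(fg_++f_+g)$ shows that $\omega$ is alternating in the orthogonal cases.

In this way the lattices $\CL$ correspond bijectively to all such pairs $(\omega,v)$, with $\omega$ possibly degenerate. Indeed, by residue duality $v$ is equivalent to $a$ modulo $\CA$-valued forms. Fix $a$. Then $b+\frac12a\otimes a$ is an arbitrary symmetric, respectively alternating, $\CA$-bilinear form, taken modulo $\CA$-valued ones. Taking residues identifies these classes with the $A$-bilinear forms of the same symmetry that vanish on some $D^m\CM_0$ and make $t$ self-adjoint. These are exactly the differences of two solutions $\omega$ of \eqref{form}.

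A vector $p\in E\otimes\CA'$ lies in $\CL$ if and only if $p\in\CM_0$, $a(p)\in\CA$ and $b(p,\CM_0)\subset\CA$. So a lattice $\CM_1\subset E\otimes\CA'$ lies in $\CL$ if and only if $\CM_1\subset\CM_0$ and $(\omega,v)$ descends to $\CM_0/\CM_1$. It defines a reduction to $P^-$ when it is a subbundle, i.e., when it equals $\CL\cap(E\otimes\CA')$ at every geometric point of $\on{Spec}A$.

Over a field, let $p$ be in the radical of $\omega$. Then \eqref{form} with $q=p$ gives $v(p)=0$, and \eqref{form} for all $q$ shows that $tp$ is in the radical. So the radical is a submodule killed by $v$, and it equals $\CL\cap(E\otimes\CA')$. Thus $\CM_1$ is a subbundle exactly when $\omega$ is non-degenerate on $\CM_0/\CM_1$.
\end{proof}

For $z\neq0$ this description is compatible with factorization. Indeed, if $p$ and $q$ represent elements of one primary part of $\CM_0/\CM_1$, then $a(p)$, $a(q)$ and $b(p,q)$ have poles only at the corresponding point.

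\subsection{}

Let $\CX^\kappa(\mu)\subset\GR_P\times_{\GR_G}\GR_{P^-}$ be defined by two conditions. The first is that $\CM_0\subset E\otimes\CA$, with $t-z$ nilpotent of Jordan type $\kappa$ on the quotient. The second is that $\CM_1$ lies in the degree $\mu$ part of $\GR_{B^-\cap M}$. Then $\CX^\kappa(\mu)$ is locally closed in $\GR_G$, and its reduced fiber over $z=0$ is $r_P^{-1}(\Gr_M^\kappa)\cap S^\mu$.

Put $\CT=(E\otimes\CA)/\CM_1$ and $\CT_0=\CM_0/\CM_1$, and let $\CT^i$ be the image of $E^i\otimes\CA$. The second condition says that $\CT^i/\CT^{i-1}$ is locally free of rank $\mu_i$ over $A$. By Proposition~\ref{realization}, $\CX^\kappa(\mu)$ therefore classifies a point of the deformation of $\CS^\kappa(\mu)$, together with vectors $p_i\in\CT^i$ that generate $\CT^i/\CT^{i-1}$. These vectors are the images of the $e_i$. As in \cite[Sect.~2]{BGV}, they range over a fiberwise non-empty open subset of a vector bundle. So the map $\psi$ that forgets them is smooth and surjective, with irreducible fibers.

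By Lemma~\ref{coinduced}, the rule $\ol{\psi^{-1}(C)}=t^\kappa Z$ now defines an isomorphism
$$\Phi^\kappa:H^\kappa\to I^\kappa,\qquad C\mapsto b_Z,$$
which takes the Springer basis to the MV basis.

\subsection{}

Let $C'$ and $C''$ be as in Sect.~\ref{Springer}, with $\Phi^\kappa(C')=b_{Z'}$ and $\Phi^0(C'')=b_{Z''}$. The preimage under $\psi$ of the locus defining $C'\cdot C''$ is dense in $t^\kappa Z'\times Z''\times\Gm$. In particular, that locus is irreducible.

Multiplication by $(t-z)^\kappa$ is an automorphism of $\GR_G$. For $z\ne0$ it acts on the second factor through $T(\CO)$, which preserves $Z''$. By (MV3), the limit of $t^\kappa Z'\times Z''\times\Gm$ is thus $\sum m_Z\,t^\kappa Z$, where $b_{Z'}b_{Z''}=\sum m_Zb_Z$.

Since $I^\kappa$ is a $\BC[\cU]$-module, every $b_Z$ that occurs lies in $I^\kappa$. So the generic point of each such $t^\kappa Z$ lies in $\CX^\kappa(\mu'+\mu'')$. As in Proposition~\ref{product}, smoothness of $\psi$ shows that $C'\cdot C''\in H^\kappa$ and
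$$\Phi^\kappa(C'\cdot C'')=\Phi^\kappa(C')\,\Phi^0(C'').$$

Hence $\Phi^0:H^0\to\BC[\cU]$ is an isomorphism of algebras. The root coordinates of $\cU$ have weights with $\sum\mu_i\le2$, so the components with $\dim\CT\le2$ generate $H^0$.

On the part where $\CT_0=0$, the map $\psi$ induces the bijection of \cite{BGV} between MV cycles in $\Gr_M^\kappa$ and components of Springer fibers. By their theorem, and by Theorem~\ref{one step} for $R=P$, the restriction of $\Phi^\kappa$ to $V_M^\kappa$ is $\Psi_\kappa$. Therefore the composition of the product map $V_M^\kappa\otimes H^0\to H^\kappa$ with $\Phi^\kappa$ is the isomorphism $\Psi_\kappa\otimes\Phi^0$. This proves Theorem~\ref{classical}. \qed

\end{document}
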